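\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Wloc}{W_{\mathrm{loc}}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Multiple mixing by the triangle inequality]{Multiple mixing from the
Hopf argument\\ and the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coud\`ene, Hasselblatt and Troubetzkoy proved that a totally ergodic
transformation of a metric space is multiply mixing if it has one absolutely
continuous product set of positive measure. We give a simpler proof. The
central step, ergodicity of the stable partition, is reduced to the triangle
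inequality for the mean distance between backward itineraries.
\end{abstract}
\maketitle

\section{Introduction}

Hopf proved ergodicity of geodesic flows on negatively curved surfaces by
observing that time averages do not change along stable or unstable sets
\cite{Hopf}. Stronger statistical properties of hyperbolic systems have
traditionally been drawn from entropy theory \cite{RS}. Babillot
\cite{Babillot} and Coud\`ene \cite{Coudene} found that mixing is already
within reach of Hopf's reasoning, and Coud\`ene, Hasselblatt and Troubetzkoy
\cite{CHT} went on to mixing of all orders. Their theorem says that an
invertible totally ergodic transformation of a metric space is multiply mixing
if its stable partition is absolutely continuous on a single product set of
positive measure (Corollary~\ref{cor:main} below). It has recently been applied
to measures of maximal entropy of Sinai billiards \cite{CD}.

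The proof in \cite{CHT} has two parts: the stable partition is ergodic, and
this implies multiple mixing. Most of the work is in the first part, which
follows an idea attributed there to Thouvenot (see also
\cite[Proposition~1.2]{CoudeneEns}). One builds an auxiliary map from the
product structure, proves it absolutely continuous, restricts it by Egorov's
theorem and conjugates it by the dynamics. One then uses uniform integrability
of the Radon--Nikodym derivatives to show that the conjugates act on bounded
functions almost as the identity does, and concludes with the ergodic theorem.
This is the simplest earlier proof we know. A recent preprint \cite{OpenAI}
announces that mixing always implies multiple mixing. We do not use that
result, which in any case does not address ergodicity of the stable partition.

Our purpose is to remove the auxiliary maps and all estimates on them. Let $A$
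be a union of stable sets, and record for each point the past times at which it
was in $A$. Points on one stable set have the same record. By Hopf's
reasoning, typical points on one unstable set have records that agree outside a
set of times of density zero. Hence almost all points of a product set have the
same record up to density zero. If $x$ and $f^r(x)$ are two such points, then
this record is unchanged, up to density zero, by a shift of length $r$. By the
ergodic theorem, $A$ is $f^r$-invariant.

The paper proceeds as follows.
\begin{itemize}
\item Theorem~\ref{thm:onesided} derives multiple mixing from ergodicity of the
stable partition. This is \cite[Theorem~2.2]{CHT}. The idea is that of
\cite{Babillot,Coudene,CHT}, and we only shorten the execution.
\item Lemmas~\ref{lem:hopf} and~\ref{lem:fubini} carry out the two customary
steps of the Hopf argument for the distance between records.
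\item Theorem~\ref{thm:main} and Corollary~\ref{cor:main} then give
\cite[Theorem~5.1 and Corollary~5.2]{CHT} by the triangle inequality.
\end{itemize}
As in \cite{CHT}, we assume no compactness, smoothness or rates, and $f$ need
not be continuous. We do spell out one convention about holonomies that is
tacit there. Example~\ref{ex:convention} shows that the theorem is false
without some such convention.

The distance we use is the classical Besicovitch pseudometric (see, e.g.,
\cite{KLO}). Ornstein and Weiss studied pairs of orbits at mean distance zero
\cite{OW04}, and they matched itineraries along holonomies to prove the
Bernoulli property \cite{OW73}. The plan of showing that a function constant
on stable sets is invariant comes from \cite{CHT}. Our contribution is to
obtain this invariance directly from the pseudometric.

\subsection{Partitions, ergodicity and mixing}
Throughout, $(X,d)$ is a metric space, $\mu$ is a Borel probability measure,
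and $f\colon X\to X$ preserves $\mu$. Functions are real-valued and Borel, and
invertibility of $f$ includes measurability of $f^{-1}$. The stable,
center-stable and (for invertible $f$) unstable partitions are
\begin{align*}
W^{ss}(x)&=\{y : d(f^nx,f^ny)\to0\text{ as }n\to+\infty\},\\
W^{cs}(x)&=\{y : \textstyle\sup_{n\ge0}d(f^nx,f^ny)<\infty\},\\
W^{su}(x)&=\{y : d(f^{-n}x,f^{-n}y)\to0\text{ as }n\to+\infty\}.
\end{align*}
The letter $i$ always stands for $ss$ or $cs$. For invertible $f$, our only use
of the definition of $W^i$ in Sections~\ref{sec:hopf} and~\ref{sec:product} is
that $y\in W^i(x)$ implies $f^{-1}y\in W^i(f^{-1}x)$.

\begin{definition}\label{def:saturated}
A function $\varphi$ is \emph{$W^i$-saturated} if, for some conull set $G_0$,
we have $\varphi(x)=\varphi(y)$ whenever $x,y\in G_0$ and $y\in W^i(x)$. The
partition $W^i$ is \emph{ergodic} if all such functions are a.e.\ constant. It
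suffices to test bounded ones, since $\varphi$ can be replaced by
$\arctan\varphi$.
\end{definition}

\begin{definition}
The map $f$ is \emph{totally ergodic} if $f^r$ is ergodic for every $r\ge1$. It
is \emph{multiply mixing} if for all $N$ and all
$\varphi_0,\dots,\varphi_N\in L^\infty$,
\begin{equation}\label{eq:mixing}
\int\prod_{j=0}^N\varphi_j\circ f^{t_j}\,d\mu\longrightarrow
\prod_{j=0}^N\int\varphi_j\,d\mu
\end{equation}
when $t_0=0$ and all the gaps $t_j-t_{j-1}$ tend to $+\infty$.
\end{definition}

We use three textbook facts.

\emph{Approximation.} Bounded Lipschitz functions are dense in $L^1(\mu)$.
Indeed, Borel sets are approximated in measure by closed subsets $F$, and
$\max(0,1-m\,d(\cdot,F))$ decreases to $\chi_F$ as $m\to\infty$.

\emph{Mazur's lemma.} A bounded sequence in $L^2$ has a weakly convergent
subsequence, and the weak limit lies in the norm-closed convex hull of every
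tail of the sequence.

\emph{Birkhoff's theorem.} If $f$ is invertible and $h$ is bounded, then
\[
h^*(x):=\limsup_{n\to\infty}\frac1n\sum_{k=0}^{n-1}h(f^{-k}x)
\]
satisfies $\int h^*\,d\mu=\int h\,d\mu$. If $f$ is ergodic, then
$h^*=\int h\,d\mu$ a.e.

\section{An ergodic stable partition yields multiple mixing}

Invertibility is not needed in this section.

\begin{theorem}[{\cite[Theorem~2.2]{CHT}}]\label{thm:onesided}
If $W^{ss}$ is ergodic, then $f$ is multiply mixing.
\end{theorem}

\begin{proof}
We prove \eqref{eq:mixing} by induction on $N$, the case $N=0$ being trivial.
Scale so that $|\varphi_j|\le1$. Replacing $\varphi_j$ by some $g$ with
$|g|\le1$ changes each side by at most $\|\varphi_j-g\|_1$, whatever the times.
So we may take the $\varphi_j$ to be $L$-Lipschitz for some $L$.

Choose times $t_j(k)$ whose gaps tend to infinity with $k$, and put
$\Phi_k=\prod_{j=1}^N\varphi_j\circ f^{t_j(k)}$. By invariance of $\mu$ and the
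induction hypothesis, $\int\Phi_k\,d\mu\to c:=\prod_{j=1}^N\int\varphi_j\,d\mu$.
For $y\in W^{ss}(x)$,
\[
|\Phi_k(x)-\Phi_k(y)|\le L\sum_{j=1}^Nd(f^{t_j(k)}x,f^{t_j(k)}y)\longrightarrow0.
\]
Let $\psi$ be the weak limit of a subsequence of $(\Phi_k)$. Mazur's lemma
gives convex combinations $\Psi_l$ of $\{\Phi_k:k\ge l\}$ with
$\|\Psi_l-\psi\|_2\le2^{-l}$, so $\Psi_l\to\psi$ on a conull set. Since
$\Psi_l(x)-\Psi_l(y)\to0$ for $y\in W^{ss}(x)$, the function $\psi$ is
$W^{ss}$-saturated. It is therefore constant, and its integral is $c$. Thus
$\Phi_k\to c$ weakly, and integrating against $\varphi_0$ gives
\eqref{eq:mixing}.
\end{proof}

\section{The Hopf argument compares itineraries}\label{sec:hopf}

From now on $f$ is invertible. For a bounded function $\varphi$ put
\[
\rho(x,y):=\limsup_{n\to\infty}\frac1n\sum_{k=0}^{n-1}
\bigl|\varphi(f^{-k}x)-\varphi(f^{-k}y)\bigr|.
\]
This is symmetric, is Borel in each variable, and satisfies the triangle
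inequality. Directly from the definition,
\begin{equation}\label{eq:shift}
\rho(f^rx,x)=|\varphi\circ f^r-\varphi|^*(x).
\end{equation}
Hopf compared the time averages at two points. We take the absolute value
before averaging, and his reasoning still applies.

\begin{lemma}\label{lem:hopf}
If $\varphi$ is bounded and $W^i$-saturated, then there is a conull set $G$
such that $\rho(x,y)=0$ whenever $x,y\in G$ and $y\in W^i(x)\cup W^{su}(x)$.
\end{lemma}

\begin{proof}
Choose bounded Lipschitz functions $g_m$ with $\|\varphi-g_m\|_1\le2^{-m}$ and
put $e_m=|\varphi-g_m|^*$. Then $\sum_m\int e_m\,d\mu<\infty$, so $e_m\to0$
a.e. Let $G$ be the set of points where $e_m\to0$ and whose backward orbit lies
in the set $G_0$ of Definition~\ref{def:saturated}, and let $x,y\in G$.

If $y\in W^i(x)$, then every term in the definition of $\rho(x,y)$ is zero. If
$y\in W^{su}(x)$, then $g_m(f^{-k}x)-g_m(f^{-k}y)\to0$ as $k\to\infty$, so
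$\rho(x,y)\le e_m(x)+e_m(y)$ for every $m$.
\end{proof}

\section{A product set has only one itinerary}\label{sec:product}

We recall \cite[Definition~4.2]{CHT}, keeping only the leaf measures that we
need.

\begin{definition}\label{def:product}
A Borel set $V$ is an \emph{$(i,su)$-product set} if it comes with sets
$\Wloc^i(x)\subset W^i(x)$ and $\Wloc^{su}(x)\subset W^{su}(x)$ for $x\in V$,
and with a measurable map $[\cdot,\cdot]\colon V\times V\to X$ such that
$[x,y]\in\Wloc^i(x)\cap\Wloc^{su}(y)$.

We call $W^i$ \emph{absolutely continuous} on $V$ if there are measures $\mu_p$
on $\Wloc^{su}(p)$ for $p\in V$, and a measure $\nu$ on $V\cap\Wloc^i(z)$ for
some $z\in V$, such that
\begin{enumerate}
\item[(a)] if $p,q\in V$ and $Z\subset V\cap\Wloc^{su}(p)$ is $\mu_p$-null,
then $[Z,q]$ is $\mu_q$-null;
\item[(b)] $\mu(V\cap E)=\int\mu_p(E)\,d\nu(p)$ for every Borel set
$E\subset X$.
\end{enumerate}
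Here $[\cdot,q]$ is understood to be a holonomy: every point of
$V\cap\Wloc^{su}(q)$ is $[a,q]$ for some $a\in V\cap\Wloc^{su}(p)$.
\end{definition}

The last sentence is automatic for rectangles in the usual sense, where
$[\cdot,p]$ inverts $[\cdot,q]$. We return to it at the end of the paper.

The next lemma is Hopf's Fubini argument, applied to $\rho$.

\begin{lemma}\label{lem:fubini}
Let $W^i$ be absolutely continuous on an $(i,su)$-product set $V$ with
$\mu(V)>0$, and let $\varphi$ be bounded and $W^i$-saturated. Then there is a
point $o$ such that $\rho(o,x)=0$ for a.e.\ $x\in V$.
\end{lemma}

\begin{proof}
Take $G$ from Lemma~\ref{lem:hopf} and put $H=G\cap V$. Call $p\in V$
\emph{good} if $\mu_p\ne0$ and $\mu_p(X\setminus H)=0$. By (b), $\nu$-almost
every $p$ with $\mu_p\neq0$ is good, and good points exist. Fix a good $p$ and
a point $o\in H\cap\Wloc^{su}(p)$.

Let $q$ be good. The set $Z=(V\cap\Wloc^{su}(p))\setminus H$ is $\mu_p$-null,
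so by (a) some $b\in H\cap\Wloc^{su}(q)$ lies outside $[Z,q]$. Write $b=[a,q]$
with $a\in V\cap\Wloc^{su}(p)$. Then $a\notin Z$, so $a\in H$. For every
$x\in H\cap\Wloc^{su}(q)$, the path $o,a,b,x$ stays in $G$ and moves along
$W^{su}$, $W^i$ and $W^{su}$ in turn, so
\[
\rho(o,x)\le\rho(o,a)+\rho(a,b)+\rho(b,x)=0.
\]
Thus the Borel set $E=\{x:\rho(o,x)>0\}$ is $\mu_q$-null for all good $q$, and
(b) gives $\mu(V\cap E)=0$.
\end{proof}

\section{Applications: ergodic partitions and multiple mixing}

The case $r=1$ of the following is \cite[Theorem~5.1]{CHT}.

\begin{theorem}\label{thm:main}
Let $(X,\mu)$ be a metric Borel probability space, $f$ an invertible
$\mu$-preserving map, and $i\in\{ss,cs\}$. Suppose that $W^i$ is absolutely
continuous on an $(i,su)$-product set $V$, and that for some $r\ge1$ the map
$f^r$ is ergodic and $\mu(V\cap f^{-r}V)>0$. Then $W^i$ is ergodic.
\end{theorem}

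\begin{proof}
Let $\varphi$ be bounded and $W^i$-saturated, and take $o$ from
Lemma~\ref{lem:fubini}. Since $f$ is ergodic, \eqref{eq:shift} and Birkhoff's
theorem give, for a.e.\ $x\in V\cap f^{-r}V$,
\[
\|\varphi\circ f^r-\varphi\|_1=\rho(f^rx,x)\le\rho(f^rx,o)+\rho(o,x)=0.
\]
So $\varphi$ is $f^r$-invariant, and hence a.e.\ constant.
\end{proof}

\begin{corollary}[{\cite[Corollary~5.2]{CHT}}]\label{cor:main}
Let $(X,\mu)$ be a metric Borel probability space and $f$ an invertible,
totally ergodic $\mu$-preserving map. If $W^{ss}$ is absolutely continuous on
an $(ss,su)$-product set $V$ with $\mu(V)>0$, then $f$ is multiply mixing.
\end{corollary}

\begin{proof}
By Poincar\'e recurrence, $\mu(V\cap f^{-r}V)>0$ for some $r\ge1$. Apply
Theorem~\ref{thm:main} and then Theorem~\ref{thm:onesided}.
\end{proof}

This completes the proof of the main result. When product sets cover a
connected support, as for volume-preserving $C^2$ Anosov diffeomorphisms of
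connected closed manifolds, the same lemmas give multiple mixing without a
preliminary proof of total ergodicity.

\begin{theorem}[{\cite[Theorem~5.3]{CHT}}]
Let $X$ be separable and $f$ invertible. Suppose that the support $S$ of $\mu$
is connected and is covered by open $(ss,su)$-product sets on which $W^{ss}$ is
absolutely continuous. Then $f$ is multiply mixing.
\end{theorem}

\begin{proof}
By separability, $S$ is conull and is covered by countably many of these sets
$V$, each meeting $S$ and so of positive measure. Let $\varphi$ be bounded and
$W^{ss}$-saturated, and take points $o_V$ from Lemma~\ref{lem:fubini}. If
$V\cap V'$ meets $S$, then it has positive measure, so $\rho(o_V,o_{V'})=0$. By
connectedness all the $o_V$ are at distance zero from each other. Hence $\rho$
vanishes on all pairs from some conull set.

Integrating \eqref{eq:shift} with $r=1$ now gives $\varphi\circ f=\varphi$ a.e.
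Then $|\varphi(x)-\varphi(y)|=\rho(x,y)=0$ for all $x,y$ in a conull set. So
$W^{ss}$ is ergodic, and Theorem~\ref{thm:onesided} applies.
\end{proof}

It remains to explain the last sentence of Definition~\ref{def:product}, which
is not written out in \cite{CHT}. Without it, condition (a) can hold merely
because all brackets fall in a null set.

\begin{example}\label{ex:convention}
Let $f$ be the shift on $V=X=\{0,1,2\}^\Z$, and let $\mu$ be a Sturmian measure
on $\{0,1\}^\Z$. This system is isomorphic to an irrational rotation, so it is
totally ergodic and not mixing. Define $\Wloc^{ss}$ by fixing the positive
coordinates and $\Wloc^{su}$ by fixing the negative ones, and put
\[
[x,y]=(\dots,y_{-2},y_{-1},2,x_1,x_2,\dots),
\]
with the symbol $2$ in position $0$. Let $\mu_p$ be the conditional measure of
$\mu$ given the negative coordinates of $p$, in a version that never charges
$\{w:w_0=2\}$. For any $z$, let $\nu$ be the image of $\mu$ under $[z,\cdot]$.
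Then (a) and (b) hold, but the conclusion of Corollary~\ref{cor:main} fails.
\end{example}

\begin{remark}
Our proof does not depend on how this degeneracy is excluded. If (a) is read
as saying that \emph{preimages} of null sets under holonomy are null, then in
Lemma~\ref{lem:fubini} almost every $a\in H\cap\Wloc^{su}(p)$ has
$b=[a,q]\in H$, and the rest is unchanged.

What the proof in \cite{CHT} extracts from the definition is that
$T(x)=[f^rx,x]$, defined on $V\cap f^{-r}V$, satisfies $T_*\mu\ll\mu$ (their
Lemma~5.8, applied to $f^r$). This alone also suffices for us, and it makes
Lemma~\ref{lem:fubini} unnecessary. For a.e.\ $x\in V\cap f^{-r}V$ the points
$f^rx$, $T(x)$ and $x$ then lie in $G$, so Lemma~\ref{lem:hopf} gives
\[
\rho(f^rx,x)\le\rho(f^rx,T(x))+\rho(T(x),x)=0.
\]
\end{remark}

\end{document}
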